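\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A maximal form of strong orthogonality]{A maximal form of the strong orthogonality between the M\"obius function, additive characters, and Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_f(n)$ be the normalized Hecke eigenvalues of a holomorphic or Maass newform $f$. For level one, Fouvry and Ganguly saved a factor $\exp(-c\sqrt{\log X})$ in the sums of $\lambda_f(p)e(p\alpha)$ and of $\mu(n)\lambda_f(n)e(n\alpha)$. We prove, for any level, that such a saving persists in mean square over $h$ when the summand is multiplied by a shift $b(n+h)$ of an arbitrary sequence and $\alpha$ is chosen separately for each $h$. In particular, it holds for the Gowers $U^3$ norm of both sequences.
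\end{abstract}

\maketitle

\section{Introduction}

The Hecke eigenvalues $\lambda_f(n)$ of a cusp form $f$ are expected to be independent of every sequence with a simple additive description. The classical result of this kind is Wilton's estimate
\begin{equation}\label{wilton}
\sum_{n\le X}\lambda_f(n)e(n\alpha)\ll_f X^{1/2}\log 2X,
\end{equation}
uniform in $\alpha\in\R$, where $e(x)=\exp(2\pi ix)$. Sums over primes and sums weighted by the M\"obius function are harder, because they depend on zeros of $L$-functions. For $f$ of level one, Fouvry and Ganguly \cite[Theorem 1.1]{FG} proved that
\begin{equation}\label{FG}
\sum_{p\le X}\lambda_f(p)e(p\alpha),\quad \sum_{n\le X}\mu(n)\lambda_f(n)e(n\alpha)\ \ll_f\ X\exp\bigl(-c\sqrt{\log X}\bigr)
\end{equation}
uniformly in $\alpha$, with an absolute $c>0$. This saves more than any power of $\log X$, which is the property known as \emph{strong orthogonality}.

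By Parseval's formula, the supremum over $\alpha$ of $|\sum_n a(n)e(n\alpha)|^2$ is also the supremum of
\[
\sum_{h\in\Z}\Bigl|\sum_n a(n)b(n+h)e(n\alpha)\Bigr|^2
\]
over $\alpha$ and over all sequences $b$ with $\sum|b(n)|^2=1$. We ask whether \eqref{FG} survives when $\alpha$ is allowed to depend on $h$. This is a much stronger requirement. For instance, $a(n)=e(\sqrt2\,n^2)$ has square-root cancellation against every additive character, but the choice $b=\bar a$, $\alpha=2\sqrt2\,h$ leaves no cancellation at all. Our main theorem gives a positive answer, for every level. By a \emph{primitive form} we mean a newform of any level and nebentypus, either holomorphic of integral weight or Maass of weight zero.

\begin{theorem}\label{main}
There is an effective absolute constant $c_0>0$ with the following property. For every primitive form $f$ there is an effective constant $C_0(f)$ such that
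\begin{align}
\sum_{h\in\Z}\sup_{\alpha\in\R}\Bigl|\sum_{p\le X}\lambda_f(p)b(p+h)e(p\alpha)\Bigr|^2&\le C_0(f)X^2e^{-c_0\sqrt{\log X}}\,\|b\|_2^2,\label{mainP}\\
\sum_{h\in\Z}\sup_{\alpha\in\R}\Bigl|\sum_{n\le X}\mu(n)\lambda_f(n)b(n+h)e(n\alpha)\Bigr|^2&\le C_0(f)X^2e^{-c_0\sqrt{\log X}}\,\|b\|_2^2\label{mainM}
\end{align}
for all $X\ge2$ and all $b\in\ell^2(\Z)$.
\end{theorem}

Taking for $b$ the characteristic function of $[1,2X]$ gives back \eqref{FG}. Some average over $h$ is necessary, since $b$ is arbitrary. In the rest of the introduction $f$ is a primitive form, $c>0$ is an absolute constant, and $a$ is either of the sequences
\begin{equation}\label{defa}
a(n)=\lambda_f(n)\mathbf 1_{n\text{ prime}}\mathbf 1_{[1,X]}(n),\qquad a(n)=\mu(n)\lambda_f(n)\mathbf 1_{[1,X]}(n).
\end{equation}
The bound \eqref{FG} amounts to a bound for the Gowers $U^2$ norm of $a$. Theorem \ref{main} controls the next norm, which we write without normalization:
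\[
\|a\|_{U^3}^8=\sum_{h_1,h_2\in\Z}\Bigl|\sum_n a(n)\overline{a(n+h_1)a(n+h_2)}a(n+h_1+h_2)\Bigr|^2 .
\]

\begin{corollary}\label{U3}
We have $\|a\|_{U^3}^8\ll_f X^4\exp(-c\sqrt{\log X})$.
\end{corollary}

It also gives strong orthogonality to bracket quadratic phases, the model examples of two-step nilsequences, with no Diophantine condition.

\begin{corollary}\label{bracket}
Let $\phi(n)=\alpha_0n^2+\beta_0n+\sum_{j=1}^d\alpha_jn\lfloor\beta_jn\rfloor$. There is an absolute $C$ such that, uniformly in $d\ge0$ and in all the real coefficients,
\[
\sum_n a(n)e(\phi(n))\ll_f (C\log X)^d\,X\exp\bigl(-c\sqrt{\log X}\bigr).
\]
\end{corollary}

The estimate \eqref{FG} is suited to ternary additive problems. We can now treat four-term progressions, which linear exponential sums do not control.

\begin{corollary}\label{AP}
Let $a_0,\dots,a_3$ be supported in $[1,X]$. If one of them is $a$ and the other three are bounded by $1$, then
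\[
\sum_{n,r\ge1}a_0(n)a_1(n+r)a_2(n+2r)a_3(n+3r)\ll_f X^2\exp\bigl(-c\sqrt{\log X}\bigr).
\]
For Ramanujan's function $\tau$ and large $X$, each of the sixteen sign patterns of $(\tau(p_0),\dots,\tau(p_3))$ occurs for a positive proportion of the arithmetic progressions of primes $p_0<p_1<p_2<p_3\le X$.
\end{corollary}

We recall the closest earlier work. The bound \eqref{FG} was extended to ${\rm GL}(3)$ by Jiang and L\"u \cite{JL}. Phases $\alpha n^2+\beta n$, the case $d=0$ of Corollary \ref{bracket}, were treated over the integers by Pitt \cite{Pi} and over the primes by Hou and L\"u (see the survey \cite{Lu}, and \cite{Hou} for the level aspect). For $\mu\lambda_f$ against general polynomial phases and nilsequences, Cafferata, Perelli and Zaccagnini \cite{CPZ} and He and Wang \cite{HW} obtained logarithmic savings, the best bound being $O(X/\log X)$. Over the primes, that is the size of the trivial bound. For $\mu$ without a cusp form, strong orthogonality to two-step nilsequences is due to Green and Tao \cite{GT1}.

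All the losses in our argument are polynomial, so it converts any zero-free region into a bound of the corresponding strength. Put
\[
\W(a,b)=\Bigl(\sum_{h\in\Z}\sup_{\alpha\in\R}\Bigl|\sum_n a(n)b(n+h)e(n\alpha)\Bigr|^2\Bigr)^{1/2}.
\]
We say that ${\rm Z}(\eta,T)$ holds if $L(\sigma+it,f\otimes\chi)\ne0$ for $\sigma>1-\eta$, $|t|\le T$ and every primitive Dirichlet character $\chi$ of conductor at most $T$.

\begin{theorem}\label{transfer}
There are absolute constants $c_1,K>0$ such that, if $0<\eta\le1/10$, $2\le T\le X^{c_1\eta}$ and ${\rm Z}(\eta,T)$ holds, then for all $b\in\ell^2(\Z)$,
\[
\W(a,b)\ll_f XT^{-c_1}(\log 2X)^K\|b\|_2 .
\]
\end{theorem}

When $b$ has small linear exponential sums, the zeros play no role and we save a power of $X$ unconditionally.

\begin{theorem}\label{power}
Let $0<\eta\le1/2$. If $b$ is supported in $[1,X]$, $\|b\|_2^2\le X$, and $|\sum_n b(n)e(n\alpha)|\le X^{1-\eta}$ for all $\alpha$, then
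\[
\W(a,b)^2\ll_f X^{3-\eta/2000}(\log 2X)^K .
\]
\end{theorem}

By \eqref{wilton}, this applies, after scaling by a constant, to the Hecke eigenvalues of a second cusp form.

We now describe the proof. Let $\theta_h$ be the value of $\alpha$ chosen for $h$. Frequencies shared by many $h$ are handled by a version of \eqref{FG}. For the other $h$ we decompose $a$ into sums of type I and type II. We use Heath-Brown's identity \cite{HB} for $1/L(s,f)$ rather than for $1/\zeta(s)$, in the spirit of Perelli \cite{Pe}. The type I sums reduce to shifted convolution sums, as in Pitt's work, once the frequencies have been sorted into short arcs.

The type II sums are the main difficulty. If one of them is large, then $m(\theta_h-\theta_{h+mk})$ is often almost independent of $m$ and $h$. In \S\ref{secrig} we show that this forces many of the differences $\theta_h-\theta_{h+mk}$ to be almost rational, so that the $\theta_h$ cluster after all. Studying a frequency function in this way goes back to Gowers \cite{Go}, and proving it essentially constant is the degree lowering of Peluse and Prendiville \cite{PP}. Cycles in a graph of relations between frequencies were used by Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT}. We need neither the inverse theorem for the $U^3$ norm nor the Ramanujan conjecture.

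\subsection{Some remarks}

\noindent\textit{Remark 1.} One would like a power of $X$ in place of $\exp(-c_0\sqrt{\log X})$ in Theorem \ref{main}. We do not prove this. It is \emph{equivalent} to a zero-free half-plane $\sigma>1-\eta$ common to all the $L(s,f\otimes\chi)$. One implication is Theorem \ref{transfer}. Conversely, suppose that $\sum_{p\le X}\lambda_f(p)e(p\alpha)\ll X^{1-\eta}$ for all $\alpha$, with $\eta\le1/10$. Expanding $\chi$ in additive characters shows that $\sum_p\lambda_f(p)\chi(p)p^{-s}$ converges for $\sigma>1-\eta$, so $\log L(s,f\otimes\chi)$ is holomorphic there. The recent preprint \cite{OAI} gives the half-plane $\sigma>7/8$ for Hecke characters of finite order of $\mathbb Q(\sqrt{-3})$. Granting it, Theorem \ref{transfer} yields a power saving for the cusp forms of weight one induced from these characters. We use \cite{OAI} nowhere else.

\smallskip
\noindent\textit{Remark 2.} Corollary \ref{U3} should hold for every norm $U^k$. Our method stops at $k=3$. The argument of \S\ref{secshift} sorts about $N$ shifts according to one frequency, with precision slightly coarser than $1/N$. There are too few shifts to do this with the coefficients of a polynomial of higher degree.

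\subsection{Notation and convention}\

\noindent$\bullet$ $\LL=\log2X$. The letter $K$ denotes an absolute constant which may change from line to line. Implied constants may depend on $f$ and on an arbitrarily small $\eps>0$, unless they are called absolute.

\noindent$\bullet$ Sequences are extended by zero to $\Z$. We write $\|v\|_r$ for the $\ell^r$ norm, $\widehat v(\xi)=\sum_nv(n)e(n\xi)$, and $*$ for Dirichlet convolution.

\noindent$\bullet$ $\|x\|$ is the distance from $x$ to $\Z$, $d_j(n)$ is the $j$-fold divisor function, $d(n)=d_2(n)$, and $m\sim M$ means $M\le m<2M$. Arcs of $\R/\Z$ are half-open.

\section{Background on cusp forms}

\subsection{Hecke eigenvalues}
Let $f$ be a primitive form of level $q_f$ and nebentypus $\psi$, so that
\[
L(s,f)=\sum_n\lambda_f(n)n^{-s}=\prod_p\bigl(1-\lambda_f(p)p^{-s}+\psi(p)p^{-2s}\bigr)^{-1}.
\]
The cusp forms of arbitrary weight for ${\rm SL}(2,\Z)$ considered in \cite{FG} are covered by this setting. Indeed, by the Hecke basis and the raising and lowering operators, their coefficients at positive integers are finite linear combinations of sequences $\lambda_f$.

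By Kim and Sarnak \cite{KS}, the local roots at $p$ have modulus at most $p^{7/64}$. Hence
\begin{equation}\label{KS}
|\lambda_f(p^k)|\le(k+1)p^{7k/64}.
\end{equation}
Let $\mu_f$ and $\Lambda_f$ be the coefficients of $1/L(s,f)$ and of $-L'(s,f)/L(s,f)$. Let $\kappa$ be the multiplicative function with $\kappa(p)=0$ and $\kappa(p^k)=-\psi(p)\lambda_f(p^{k-2})$ for $k\ge2$. Comparing Dirichlet series gives
\begin{equation}\label{conv}
\Lambda_f=(\lambda_f\log)*\mu_f,\qquad \mu\lambda_f=\kappa*\mu_f .
\end{equation}
From now on, \emph{$F$ denotes either $\Lambda_f$ or $\mu\lambda_f$, and $F_y=F\mathbf 1_{[1,y]}$}.

\subsection{Zeros}
The classical zero-free region \cite[Chap.~5]{IK} and the theorem of Hoffstein and Ramakrishnan on exceptional zeros \cite[Theorem C]{HR} give the following.

\begin{theorema}\label{HR}
There is an effective absolute $c>0$ such that the $L$-function of a primitive form of analytic conductor $\mathfrak q$ has no zero with $\sigma\ge1-c/\log(\mathfrak q(|t|+2))$.
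\end{theorema}

If $\chi$ has conductor $q$, the analytic conductor of $f\otimes\chi$ is $O_f(q^2)$. So there is an absolute $c_2>0$ such that
\begin{equation}\label{Z}
{\rm Z}(c_2/\log T,\,T)\text{ holds for all }T\ge T_0(f).
\end{equation}

\section{Moments of Hecke eigenvalues}

Let $w$ be the multiplicative function with $w(p)=1+|\lambda_f(p)|$ and $w(p^k)=(k+1)p^{7k/64}$ for $k\ge2$. It majorizes $1$, $|\lambda_f|$, $|\mu_f|$ and $|\kappa|$, and $|F(n)|\le w(n)\log3n$.

\begin{lemma}\label{mom}
For $x\ge1$ we have $\sum_{n\le x}d_{40}(n)w(n)^4\ll x(\log2x)^K$.
\end{lemma}

\begin{proof}
By \cite{GJ}, $\Pi=1\boxplus{\rm Ad}f$ is an isobaric sum of unitary cuspidal representations, with coefficient $|\lambda_f(p)|^2$ at $p\nmid q_f$. By \cite{JS}, the unramified part of $L(s,\Pi\times\widetilde\Pi)$ converges absolutely for $\sigma>1$ and has a pole of order at most $16$ at $s=1$. Its logarithm has nonnegative coefficients, equal to $|\lambda_f(p)|^4$ at $p$. Taking $s=1+1/\log3x$, we get
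\[
\sum_{p\le x}|\lambda_f(p)|^4/p\le K\log\log3x+O(1).
\]
The lemma follows, because the sum in question is at most
\[
x\sum_{n\le x}\frac{d_{40}(n)w(n)^4}{n}\le x\prod_{p\le x}\Bigl(1+\frac{40\,w(p)^4}p+O(p^{-9/8})\Bigr).\qedhere
\]
\end{proof}

Suppose that $j\le40$, that $g_i$ is supported in $[N_i,2N_i]$ with $1/2\le N_i\ll X$, and that $|g_i|\ll w\LL$. The Cauchy--Schwarz inequality and $d_j(mn)\le d_j(m)d_j(n)$ give
\begin{equation}\label{convmom}
\|g_1*\dots*g_j\|_2^2\le\prod_{i\le j}\sum_nd_j(n)|g_i(n)|^2\ll N_1\cdots N_j\,\LL^K .
\end{equation}

\section{The Prime Number Theorem}

We need a version of \cite[Theorem 4.1]{FG} for a general level and a general zero-free region.

\begin{proposition}\label{pnt}
There is an absolute $c_3\in(0,1/100]$ such that, if $0<\eta\le1/10$, $2\le T\le X^{c_3\eta}$ and ${\rm Z}(\eta,T)$ holds, then
\[
\sum_{n\le y}F(n)\chi(n)\ll XT^{-1/3}\LL^K
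\]
for all $y\le X$ and all Dirichlet characters $\chi$ of modulus $q\le T$.
\end{proposition}

\begin{proof}
By Lemma \ref{mom} we may suppose $T$ large in terms of $f$. Put $L_\chi(s)=\sum\lambda_f(n)\chi(n)n^{-s}$, and let $\chi^*$ be the primitive character inducing $\chi$. The quotient $L_\chi(s)/L(s,f\otimes\chi^*)$ consists of $O(\log T)$ factors $(1-\gamma p^{-s})^{\pm1}$ with $p\mid qq_f$ and $|\gamma|\le p^{1/2}$.

Let $\sigma_0=1+1/\LL$, and let $\Omega$ be the rectangle $1-\eta/2\le\sigma\le\sigma_0$, $|t|\le T-1$. By \cite[Proposition 5.7]{IK}, for $s\in\Omega$ the function $L_\chi'/L_\chi$ is, up to $O(\log T)$, a sum of $O(\log T)$ terms $1/(s-\varrho)$ over zeros with $|s-\varrho|<1$. Hence
\[
L_\chi'(s)/L_\chi(s)\ll\eta^{-1}\log T\le c_3\log X\qquad(s\in\Omega),
\]
with an absolute implied constant. On $\sigma=\sigma_0$ we have $1/L_\chi(s)\ll\LL^K$ by Lemma \ref{mom}. If $c_3$ is small enough, horizontal integration gives $1/L_\chi(s)\ll\LL^KX^{(\sigma_0-\sigma)/2}$ in $\Omega$.

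The series $D(s)=\sum F(n)\chi(n)n^{-s}$ is either $-L_\chi'/L_\chi$ or $L_\chi^{-1}\sum\kappa(n)\chi(n)n^{-s}$, and the last sum is bounded for $\sigma\ge9/10$ by \eqref{KS}. So $D(s)\ll\LL^KX^{(\sigma_0-\sigma)/2}$ in $\Omega$, and also on the whole line $\sigma=\sigma_0$. For $1\le y\le2X$, deforming the contour around $\Omega$ gives
\begin{align*}
R(y):=\sum_{n\le y}F(n)\chi(n)(y-n)&=\frac1{2\pi i}\int_{(\sigma_0)}D(s)\frac{y^{s+1}}{s(s+1)}\,ds\\
&\ll X^2\LL^K\bigl(T^{-1}+X^{-\eta/4}\bigr)\ll X^2T^{-1}\LL^K .
\end{align*}
With $H=XT^{-2/3}$, the sum in the proposition equals
\[
\frac{R(y+H)-R(y)}H+O\Bigl(\sum_{y<n\le y+H}|F(n)|\Bigr)\ll\Bigl(\frac{X^2}{TH}+(HX)^{1/2}\Bigr)\LL^K,
\]
which is the required bound.
\end{proof}

\section{Shifted convolutions and Harcos's theorem}\label{secshift}

For a finitely supported sequence $v$, put
\[
A_v(k,\xi)=\sum_nv(n)\overline{v(n-k)}e(n\xi),\qquad \E(v)=\sum_{k\in\Z}\sup_{\xi\in\R}|A_v(k,\xi)|.
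\]
Multiplying $v$ by an additive character does not change $\E(v)$. Since $|\widehat v(\xi)|^2=\sum_kA_v(k,0)e(k\xi)$, we have
\begin{equation}\label{Etriv}
\sup_\xi|\widehat v(\xi)|^2\le\E(v)\le\|v\|_1^2 .
\end{equation}
The following is \cite[Theorem 1]{Ha}, applied to $f$ and its contragredient.

\begin{theorema}\label{harcos}
Let $N,P\ge1$. Let $G$ be smooth and supported in $[N,2N]^2$, with $G^{(i,j)}\ll_{i,j}(P/N)^{i+j}$. Then, uniformly in the integer $k\ne0$,
\[
\sum_{n-n'=k}\lambda_f(n)\overline{\lambda_f(n')}G(n,n')\ll P^{11/10}N^{9/10+\eps}.
\]
\end{theorema}

This controls $A_v(k,\xi)$ only for very small $\xi$, but it does so for every $k\neq0$, and that suffices. Fix a smooth function $V$ supported in $[1,2]$, with $0\le V\le1$ and $\sum_{j\ge-1}V(x/2^{j/2})=1$ for $x\ge1$.

\begin{proposition}\label{energy}
Let $N\ge2$, and let $v(n)$ be $\lambda_f(n)V(n/N)$ or $\lambda_f(n)V(n/N)\log n$. Then $\E(v)\ll N^{2-1/43}$.
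\end{proposition}

\begin{proof}
Take $P=N^{1/21}$. We have $\|v\|_2^2\ll N^{1+\eps}$, and Theorem \ref{harcos} gives
\begin{equation}\label{smallxi}
A_v(k,\xi)\ll N^{20/21+\eps}\qquad(k\ne0,\ |\xi|\le P/N).
\end{equation}
For $|k|\le N$ choose $\xi_k\in[0,1)$ maximizing $|A_v(k,\xi)|$, and put $v_k(n)=v(n-k)e(-n\xi_k)$. Then
\[
\langle v,v_k\rangle=A_v(k,\xi_k),\qquad|\langle v_k,v_l\rangle|=|A_v(l-k,\xi_l-\xi_k)|.
\]
Cut $[0,1)$ into $\lceil N/P\rceil$ equal intervals, and let $\mathcal K_j$ be the set of $k$ with $\xi_k$ in the $j$-th one. By \eqref{smallxi}, the $v_k$ with $k\in\mathcal K_j$ are almost orthogonal. For suitable $\epsilon_k$ of modulus one,
\[
\sum_{k\in\mathcal K_j}|\langle v,v_k\rangle|\le\|v\|_2\Bigl\|\sum_{k\in\mathcal K_j}\epsilon_kv_k\Bigr\|_2\ll N^{1+\eps}\bigl(|\mathcal K_j|^{1/2}+|\mathcal K_j|N^{-1/42}\bigr).
\]
Since $\sum_j|\mathcal K_j|\ll N$, we have $\sum_j|\mathcal K_j|^{1/2}\ll NP^{-1/2}$. Summing over $j$ gives $\E(v)\ll N^{2-1/42+\eps}$.
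\end{proof}

\section{A rigidity lemma for frequencies}\label{secrig}

All constants in this section are absolute. Let $M,N$ be positive integers and $Q\ge1$. We call $\gamma\in\R$ \emph{$Q$-rational} if $\|q\gamma\|\le Q/(MN)$ for some integer $1\le q\le Q$.

\begin{lemma}\label{rigid}
Suppose that $N\ge CM^6$ with $C$ sufficiently large. Let $\xi\in\R$ and $\vartheta:\Z\to\R$. Let $E$ be the set of pairs of integers $(x,y)$ with $1\le y\le M$ and $x-y\sim M$ such that
\begin{equation}\label{edge}
\bigl\|(x-y)\bigl(\vartheta(y)-\vartheta(x)\bigr)-\xi\bigr\|\le1/N
\end{equation}
and $\vartheta(y)-\vartheta(x)$ is not $Q$-rational. Then
\[
|E|\ll M^2\bigl(Q^{-1/36}+M^{-1/4}\bigr).
\]
\end{lemma}

\begin{proof}
Write $|E|=\sigma M^2$, where we may suppose $\sigma>0$. Put $H=C_1\sigma^{-4}$ with $C_1$ a large constant. If $H>M$ then $\sigma\ll M^{-1/4}$, so assume $H\le M$.

\smallskip
$\bullet$ \textit{Counting cycles.} A \emph{cycle} is a quadruple $(x_1,x_2,y_1,y_2)$ with all four pairs $(x_i,y_j)$ in $E$. The variable $x$ takes at most $2M$ values and $y$ takes at most $M$. Two applications of the Cauchy--Schwarz inequality therefore give at least $\sigma^4M^4/4$ cycles. For a cycle put
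\[
m_{ij}=x_i-y_j,\quad r_1=x_1-x_2,\quad r_2=y_1-y_2,\quad r_3=m_{11}+m_{22}=m_{12}+m_{21},
\]
so that $2M\le r_3<4M$. Call the cycle \emph{good} if $|r_1|,|r_2|\ge M/H$ and $\gcd(m_{11},m_{ij})\le H$ for the three pairs $(i,j)\ne(1,1)$.

The first condition fails for $O(M^4/H)$ cycles. There are $O(\sum_{g>H}M^2/g^2)=O(M^2/H)$ pairs $m,m'\sim M$ with $\gcd(m,m')>H$, and each value of $(m_{11},m_{ij})$ comes from $O(M^2)$ cycles. So the second condition also fails for $O(M^4/H)$ cycles. If $C_1$ is large, at least $M^4/H$ cycles are good.

\smallskip
$\bullet$ \textit{The number $\xi$ is almost rational.} For a good cycle put $\gamma_{ij}=\vartheta(y_j)-\vartheta(x_i)$. By \eqref{edge} there are integers $n_{ij}$ with
\begin{equation}\label{gam}
\gamma_{ij}=\frac{\xi+n_{ij}}{m_{ij}}+O\Bigl(\frac1{MN}\Bigr).
\end{equation}
We have $\sum(-1)^{i+j}\gamma_{ij}=0$. Multiplying by $\Delta=m_{11}m_{12}m_{21}m_{22}$ gives
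\begin{equation}\label{RS}
R\xi+S=O(M^3/N),
\end{equation}
where $R$ and $S$ are the integers
\[
R=\Delta\sum_{i,j}\frac{(-1)^{i+j}}{m_{ij}},\qquad S=\Delta\sum_{i,j}\frac{(-1)^{i+j}n_{ij}}{m_{ij}}.
\]
Here $R=r_3(m_{12}m_{21}-m_{11}m_{22})=-r_1r_2r_3$, so $M^3/H^2\le|R|\le8M^3$.

If $R',S'$ come from another good cycle, \eqref{RS} shows that the integer $R'S-RS'$ is $O(M^6/N)$. For $C$ large it is zero. Thus $-S/R$ is the same reduced fraction $\ell/q$ for all good cycles. In particular $q\mid r_1r_2r_3$ for every good cycle, and
\begin{equation}\label{xi}
\xi=\ell/q+O(H^2/N).
\end{equation}

Every good cycle has $\gcd(q,r_i)\ge q^{1/3}$ for some $i$. The number of integers $0<|r|<4M$ with $\gcd(q,r)\ge q^{1/3}$ is at most $8Md(q)q^{-1/3}\ll Mq^{-1/4}$, and each value of $r_i$ comes from $O(M^3)$ cycles. Hence $M^4/H\ll M^4q^{-1/4}$, that is, $q\ll H^4$.

\smallskip
$\bullet$ \textit{One difference is almost rational.} Fix a good cycle and put $t_{ij}=\ell+qn_{ij}$. The relation $R\ell+Sq=0$ reads
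\[
\sum_{i,j}(-1)^{i+j}t_{ij}/m_{ij}=0 .
\]
So the reduced denominator $g$ of $t_{11}/m_{11}$ divides both $m_{11}$ and $m_{12}m_{21}m_{22}$, and therefore $g\le H^3$. By \eqref{gam} and \eqref{xi},
\[
\gamma_{11}=\frac{t_{11}}{qm_{11}}+O\Bigl(\frac{H^2}{MN}\Bigr).
\]
It follows that $\|qg\gamma_{11}\|\ll H^9/(MN)$, with $qg\ll H^7$. Since $\gamma_{11}$ is not $Q$-rational, we must have $Q\ll H^9\ll\sigma^{-36}$. This proves the lemma.
\end{proof}

\section{The proof of Theorem \ref{main}}

We prove the three theorems together. We work with $F_y$ for an arbitrary $y\le X$, so we may suppose that $X$ is a large integer.

\subsection{Initial steps}
We consider convolutions $u*v$ in which, for some positive integers $M,N$, the sequence $u$ is supported on $m\sim M$, the sequence $v$ is supported in $[1,N]$, and
\begin{equation}\label{uv}
MN\ll X,\qquad\|u\|_2^2\ll M\LL^K,\qquad\|v\|_2^2\ll N\LL^K .
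\end{equation}
Such a convolution is of \emph{type I} if $\E(v)\ll N^2X^{-1/1000}$. It is of \emph{type II} if $X^{1/20}\ll M\ll X^{1/10}$ and $N\gg X^{4/5}$. We call a sequence \emph{negligible} if its $\ell^1$ norm is $O(X^{9/10}\LL^K)$.

\begin{lemma}\label{dec}
For $y\le X$, the sequence $F_y$ is a linear combination of negligible sequences and of convolutions of types I and II, with coefficients of total modulus $O(\LL^K)$.
\end{lemma}

\begin{proof}
Let $z=X^{1/20}$ and $D_z(s)=\sum_{n\le z}\mu_f(n)n^{-s}$. The coefficients of $(1-L(s,f)D_z(s))^{20}$ vanish for $n\le X$. Expanding and using \eqref{conv}, we obtain on $[1,X]$ the identity
\[
F=\sum_{j=1}^{20}(-1)^{j-1}\binom{20}j\,g*\lambda_f^{*(j-1)}*(\mu_f\mathbf 1_{[1,z]})^{*j},\qquad g=\lambda_f\log\ \text{ or }\ g=\kappa .
\]
Split each factor by the partition of unity $V$. This gives $O(\LL^{40})$ convolutions of at most $40$ factors $g_i$, where $g_i$ is supported in $[N_i,2N_i]$ and $\prod N_i\le X$. If $\prod N_i\le X^{9/10}$, the convolution restricted to $[1,y]$ is negligible by \eqref{convmom}. Assume that $\prod N_i>X^{9/10}$.

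Suppose first that some $N_i>z$. Take $v=g_i$, and let $u$ be the convolution of the other factors. The factor $v$ comes from $\lambda_f$, $\lambda_f\log$ or $\kappa$. In the first two cases Proposition \ref{energy} applies. In the third, $v$ is supported on $O(N_i^{1/2})$ squarefull numbers, so $\E(v)\le\|v\|_1^2\ll N_i^{3/2}\LL^K$. In all cases $\E(v)\ll N_i^2X^{-1/1000}$.

Suppose next that all $N_i\le z$. Let $u=g_1*\dots*g_r$, where $r$ is minimal with $N_1\cdots N_r>z$, so that $N_1\cdots N_r\le z^2$. Let $v$ be the convolution of the other factors. The product of their $N_i$ exceeds $X^{4/5}$.

In both cases, cutting $u$ into $O(1)$ dyadic pieces and using \eqref{convmom} gives convolutions of type I or II. It remains to remove the condition $mn\le y$. For $1\le n\le N$, Fourier inversion modulo $N$ gives
\[
\mathbf 1_{n\le y/m}=\sum_{-N/2<j\le N/2}\frac{\gamma_j(m)}{1+|j|}\,e(jn/N),\qquad|\gamma_j(m)|\le1 .
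\]
We absorb $\gamma_j(m)$ into $u$ and $e(jn/N)$ into $v$. This preserves \eqref{uv} and the type.
\end{proof}

\subsection{A single frequency: major and minor arcs}

\begin{proposition}\label{linear}
Under the hypotheses of Proposition \ref{pnt}, we have $\widehat{F_y}(\alpha)\ll XT^{-1/16}\LL^K$ for all $y\le X$ and $\alpha\in\R$.
\end{proposition}

\begin{proof}
Put $P=T^{1/8}$. Choose a reduced fraction $\ell/q$ with $q\le X/P$ and $|\alpha-\ell/q|\le P/(qX)$.

Suppose that $q\le P$. If $F=\mu\lambda_f$, write a squarefree $n$ as $gn'$ with $g\mid q$ and $(n',q)=1$. Expand $n'\mapsto e(\ell gn'/q)$ in the characters modulo $q$; the coefficients have modulus at most $1$. Since $\sum_{g\mid q}|\lambda_f(g)|\ll q$, Proposition \ref{pnt} gives
\[
\widehat{F_t}(\ell/q)\ll q^2XT^{-1/3}\LL^K\qquad(t\le X).
\]
The same holds for $F=\Lambda_f$, where the terms with $(n,q)>1$ contribute $O(X^{7/64}\LL^2)$. Passing from $\ell/q$ to $\alpha$ by partial summation costs a factor $O(P/q)$, so $\widehat{F_y}(\alpha)\ll XT^{-1/12}\LL^K$.

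Suppose that $q>P$, and apply Lemma \ref{dec}. By \eqref{Etriv}, a convolution of type I contributes at most $\|u\|_1\E(v)^{1/2}\ll X^{1-1/2000}\LL^K$. By Vinogradov's bilinear inequality \cite[Chap.~13]{IK}, a convolution of type II contributes
\[
\ll\|u\|_2\|v\|_2\Bigl(\frac{MN}q+M+N+q\Bigr)^{1/2}\LL\ll X\bigl(P^{-1/2}+X^{-1/40}\bigr)\LL^K .
\]
As $T\le X^{1/1000}$, these terms and the negligible ones are acceptable.
\end{proof}

\subsection{Scattered frequencies}
For $b\in\ell^2(\Z)$ put
\[
S_y(h,\alpha)=\sum_nF_y(n)b(n+h)e(n\alpha).
\]
The next proposition is the central step. It uses no information about zeros.

\begin{proposition}\label{scatter}
Let $1/X\le\rho\le1$, and let $\RR$ be a subset of an interval $J$ of $X$ consecutive integers. Let $(\theta_h)_{h\in\Z}$ be real numbers such that no arc of length $1/X$ contains $\theta_h$ for more than $2\rho X$ values of $h\in\RR$. Then, for $y\le X$,
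\[
\sum_{h\in\RR}|S_y(h,\theta_h)|\ll\rho^{1/2000}X^{3/2}\LL^K\|b\|_2 .
\]
\end{proposition}

We apply Lemma \ref{dec}. A negligible sequence contributes $O(X^{7/5}\LL^K\|b\|_2)$, which is acceptable. For a convolution $u*v$ we have to bound
\[
\Sigma=\sum_{h\in\RR}\Bigl|\sum_{m,n}u(m)v(n)b(mn+h)e(mn\theta_h)\Bigr| .
\]
Remove the absolute values by numbers $\epsilon_h$, of modulus one on $\RR$ and zero elsewhere, and put $x=mn+h$. The Cauchy--Schwarz inequality in $(m,x)$ gives
\[
\Sigma^2\le\|u\|_2^2\|b\|_2^2\sum_{m\sim M}\sum_{x\in\Z}\Bigl|\sum_nv(n)\epsilon_{x-mn}e(mn\theta_{x-mn})\Bigr|^2 .
\]
Open the square with variables $n$ and $n-k$, and return to the variable $h=x-mn$. The phase becomes $mn(\theta_h-\theta_{h+mk})+mk\theta_{h+mk}$. Summing over $n$ first, we find
\begin{equation}\label{CS}
\Sigma^2\le\|u\|_2^2\|b\|_2^2\sum_{m\sim M}\sum_{|k|<N}\ \sum_{\substack{h\in\RR\\h+mk\in\RR}}\bigl|A_v\bigl(k,\,m(\theta_h-\theta_{h+mk})\bigr)\bigr| .
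\end{equation}

\subsection{Type I sums}
The triple sum in \eqref{CS} is at most $MX\E(v)$. By \eqref{uv} and $\rho\ge1/X$,
\begin{equation}\label{typeI}
\Sigma^2\ll X^{3-1/1000}\LL^K\|b\|_2^2\le\rho^{1/1000}X^3\LL^K\|b\|_2^2 .
\end{equation}

\subsection{Type II sums}
Put $\delta=\rho^{1/300}$ and $Q=\rho^{-2/5}$. We always have $|A_v(k,\xi)|\le\|v\|_2^2$. Call a triple $(m,k,h)$ in \eqref{CS} \emph{large} if $k\ne0$ and its term exceeds $\delta\|v\|_2^2$. Let $Z_1$ be the number of large triples for which $\theta_h-\theta_{h+mk}$ is not $Q$-rational, and $Z_2$ the number of the other large triples. Then
\begin{equation}\label{split}
\Sigma^2\ll MN\LL^K\|b\|_2^2\,\bigl(\delta MNX+MX+Z_1+Z_2\bigr).
\end{equation}

\smallskip
$\bullet$ \textit{The bound for $Z_1$.} Let $I_j=[j/N,(j+1)/N)$ for $0\le j<N$. The large sieve inequality, applied for each $k$, gives
\[
\sum_k\sum_j\sup_{\xi\in I_j}|A_v(k,\xi)|^2\ll N\sum_k\sum_n|v(n)v(n-k)|^2=N\|v\|_2^4 .
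\]
So there are $O(N\delta^{-2})$ pairs $(k,j)$ such that $|A_v(k,\xi)|>\delta\|v\|_2^2$ for some $\xi\in I_j$. Every large triple satisfies
\[
\bigl\|m(\theta_h-\theta_{h+mk})-j/N\bigr\|\le1/N
\]
for one of these pairs.

Fix such a pair with $k\ne0$. As $|k|<N\ll X/M$, we can cover $J$ by $O(X/M)$ progressions $\{h_0+kt:1\le t\le M\}$. On each we apply Lemma \ref{rigid} with $\vartheta(t)=\theta_{h_0+kt}$ and $\xi=j/N$. This is allowed, since $M^6\ll X^{3/5}$ and $N\gg X^{4/5}$. We obtain
\[
Z_1\ll\frac N{\delta^2}\cdot\frac XM\cdot M^2\bigl(Q^{-1/36}+M^{-1/4}\bigr)\ll\delta^{-2}\rho^{1/90}X^2\le\delta X^2,
\]
where we used $M^{-1/4}\ll X^{-1/80}\le\rho^{1/80}$.

\smallskip
$\bullet$ \textit{The bound for $Z_2$.} The $Q$-rational points of $\R/\Z$ can be covered by
\[
\ll\sum_{q\le Q}q\Bigl(1+\frac{QX}{qMN}\Bigr)\ll\frac{Q^2X}{MN}
\]
arcs of length $1/X$. By the hypothesis on the $\theta_h$, there are $O(\rho Q^2X^3/(MN))$ pairs $h,h'\in\RR$ for which $\theta_h-\theta_{h'}$ is $Q$-rational. A pair with $h\ne h'$ comes from at most $d(|h-h'|)$ triples. The Cauchy--Schwarz inequality and $\sum_{n\le X}d(n)^2\ll X\LL^3$ give
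\[
Z_2\ll\Bigl(\frac{\rho Q^2X^3}{MN}\Bigr)^{1/2}(X^2\LL^3)^{1/2}=\rho^{1/10}X^2\Bigl(\frac X{MN}\Bigr)^{1/2}\LL^{3/2}.
\]

Inserting these bounds in \eqref{split} and using $MN\ll X$, we get $\Sigma^2\ll\rho^{1/300}X^3\LL^K\|b\|_2^2$. Together with \eqref{typeI}, this proves Proposition \ref{scatter}. \qed

\subsection{The finishing touches}
Put
\[
B=\sup_{t\le X}\sup_{\alpha\in\R}\sum_{h\in\Z}|S_t(h,\alpha)|^2=\sup_{t\le X}\sup_{\alpha\in\R}\int_0^1|\widehat{F_t}(\alpha-\xi)|^2|\widehat b(\xi)|^2\,d\xi .
\]
Fix $y\le X$, $\rho\in[1/X,1]$ and an interval $J$ of $X$ consecutive integers. Choose $\theta_h\in[0,1)$ maximizing $|S_y(h,\alpha)|$. Cut $[0,1)$ into $X$ equal arcs, and call an arc \emph{popular} if it contains $\theta_h$ for more than $\rho X$ values of $h\in J$. There are at most $1/\rho$ popular arcs. If $\theta_h\in[\alpha_0,\alpha_0+1/X)$, partial summation gives
\[
|S_y(h,\theta_h)|\le|S_y(h,\alpha_0)|+\frac{2\pi}X\int_0^X|S_t(h,\alpha_0)|\,dt .
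\]
So each popular arc contributes $O(B)$ to $\sum_{h\in J}|S_y(h,\theta_h)|^2$. The remaining $h$ form a set $\RR$ to which Proposition \ref{scatter} applies, and $|S_y(h,\theta_h)|\le\|F_y\|_2\|b\|_2\ll X^{1/2}\LL^K\|b\|_2$. Therefore
\begin{equation}\label{key}
\sum_{h\in J}\sup_\alpha|S_y(h,\alpha)|^2\ll\rho^{-1}B+\rho^{1/2000}X^2\LL^K\|b\|_2^2 .
\end{equation}

We next pass from $F$ to the sequences \eqref{defa}. For fixed $b$, the map $v\mapsto\W(v,b)$ is a seminorm, and $\W(v,b)\le\|v\|_1\|b\|_2$. For $2\le n\le y$ we have
\[
\frac{\Lambda_f(n)}{\log n}=\frac{\Lambda_f(n)}{\log y}+\int_2^y\Lambda_f(n)\mathbf 1_{n\le t}\frac{dt}{t\log^2t}.
\]
The left side equals $\lambda_f(p)$ at primes, and the higher prime powers have $\ell^1$ norm $O(X^{2/3})$. Hence, for either sequence $a$ and the corresponding $F$,
\begin{equation}\label{Fa}
\W(a,b)\ll\sup_{y\le X}\W(F_y,b)+X^{2/3}\|b\|_2 .
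\end{equation}

\begin{proof}[Proof of Theorem \ref{transfer}]
Take $c_1=\min(c_3,1/64000)$. Proposition \ref{linear} gives $B\ll X^2T^{-1/8}\LL^K\|b\|_2^2$. With $\rho=T^{-1/16}$, the right side of \eqref{key} is $O(X^2T^{-1/32000}\LL^K\|b\|_2^2)$. The left side depends only on the restriction of $b$ to $J+[1,X]$, so we may replace $b$ by this restriction. As $J$ runs through a partition of $\Z$, each integer lies in at most two of the sets $J+[1,X]$. Summing over $J$ and using \eqref{Fa} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $T=\exp(\sqrt{c_1c_2\log X})$ and $\eta=c_2/\log T$, so that $T=X^{c_1\eta}$. For $X$ large in terms of $f$, Theorem \ref{transfer} applies by \eqref{Z}, and gives \eqref{mainP} and \eqref{mainM}. For bounded $X$ use $\W(a,b)\le\|a\|_1\|b\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Here $B\le\|F_X\|_2^2\sup|\widehat b|^2\ll X^{3-2\eta}\LL^K$. Only the shifts $|h|<X$ contribute. Apply \eqref{key} to two intervals $J$ with $\rho=X^{-\eta}$, and then \eqref{Fa}.
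\end{proof}

\section{The proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{U3}]
By Parseval's formula,
\[
\|a\|_{U^3}^8=\sum_h\int_0^1\Bigl|\sum_na(n)\overline{a(n+h)}e(n\alpha)\Bigr|^4d\alpha\le\W(a,\bar a)^2\sup_h\sum_n|a(n)a(n+h)|^2 .
\]
The last sum is at most $\|a\|_4^4$. Now apply Theorem \ref{main} and Lemma \ref{mom}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bracket}]
For $j\ge1$, replace $\beta_j$ by the largest fraction not exceeding it with denominator at most $2X$. This does not change $\phi$ on $[1,2X]$. Consider one term $\alpha n\lfloor\beta n\rfloor$, with $\beta=\ell/q$, and fix $1\le h\le X$. Let $s\in[0,q)$ be the residue of $\ell n$ modulo $q$. The increment of this term from $n$ to $n+h$ is
\[
\alpha h(\beta n-s/q)+\alpha(n+h)(\lfloor\beta h\rfloor+\iota),
\]
where $\iota=1$ if $s/q\ge1-\{\beta h\}$ and $\iota=0$ otherwise. For any interval $I$, the discrete Fourier coefficients of $s\mapsto e(\alpha hs/q)\mathbf 1_I(s)$ on $[0,q)$ are geometric sums, of total modulus $O(\log2q)$.

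Multiplying over the terms of $\phi$, we see that for $1\le n\le X$ the function $e(\phi(n)-\phi(n+h))$ is a combination of additive characters of $n$, with coefficients of total modulus at most $(C\log X)^d$. So, with $b=e(\phi)\mathbf 1_{[1,2X]}$,
\[
\Bigl|\sum_na(n)e(\phi(n))\Bigr|\le(C\log X)^d\sup_\xi\Bigl|\sum_na(n)b(n+h)e(n\xi)\Bigr|\qquad(1\le h\le X).
\]
Square, sum over $h$, and apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AP}]
Detect the condition $r\ge1$ by characters $e(r\xi)=e((n+r)\xi)e(-n\xi)$, at the cost of a factor $O(\LL)$. These are absorbed into $a_0$ and $a_1$ without changing any $U^3$ norm. The generalized von Neumann inequality \cite[Chap.~11]{TV}, applied modulo a prime between $10X$ and $20X$, then bounds the sum by $O(X^{3/2}\LL\|a\|_{U^3})$. The first assertion follows from Corollary \ref{U3}.

Now let $\lambda(p)=\tau(p)p^{-11/2}$, which lies in $[-2,2]$ by Deligne's theorem. Let $\sum^*$ run over the progressions of primes $p_0<\dots<p_3\le X$. For any signs $\epsilon_i$, the first assertion gives
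\begin{equation}\label{signs}
\sideset{}{^*}\sum\prod_{i=0}^3\bigl(|\lambda(p_i)|+\epsilon_i\lambda(p_i)\bigr)=\sideset{}{^*}\sum\prod_{i=0}^3|\lambda(p_i)|+O\bigl(X^2e^{-c\sqrt{\log X}}\bigr).
\end{equation}
There are $\asymp X^2\LL^{-4}$ such progressions \cite{GT2}. By the upper bound sieve, each prime lies in $O(X\LL^{-3})$ of them. By the Sato--Tate theorem \cite{BGHT}, the primes with $|\lambda(p)|\le\delta$ have relative density $O(\delta)$. Taking a small fixed $\delta$ shows that the right side of \eqref{signs} is $\gg X^2\LL^{-4}$. Each term on the left is at most $4^4$, and it vanishes unless $\tau(p_i)$ has sign $\epsilon_i$ for all $i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGHT} T. Barnet-Lamb, D. Geraghty, M. Harris and R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. RIMS 47 (2011).

\bibitem{CPZ} M. Cafferata, A. Perelli and A. Zaccagnini, \emph{An extension of the Bourgain--Sarnak--Ziegler theorem with modular applications}, arXiv:1902.10179.

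\bibitem{FG} \'E. Fouvry and S. Ganguly, \emph{Strong orthogonality between the M\"obius function, additive characters and Fourier coefficients of cusp forms}, Compos. Math. 150 (2014); arXiv:1301.5507.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of ${\rm GL}(2)$ and ${\rm GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{Go} W. T. Gowers, \emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four}, Geom. Funct. Anal. 8 (1998).

\bibitem{GT1} B. Green and T. Tao, \emph{Quadratic uniformity of the M\"obius function}, Ann. Inst. Fourier 58 (2008).

\bibitem{GT2} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010).

\bibitem{Ha} G. Harcos, \emph{An additive problem in the Fourier coefficients of cusp forms}, Math. Ann. 326 (2003); arXiv:math/0101096.

\bibitem{HW} X. He and M. Wang, \emph{Discorrelation of multiplicative functions with nilsequences and its application on coefficients of automorphic $L$-functions}, arXiv:2110.11699.

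\bibitem{HB} D. R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. 34 (1982).

\bibitem{HR} J. Hoffstein and D. Ramakrishnan, \emph{Siegel zeros and cusp forms}, Int. Math. Res. Not. 1995, no. 6.

\bibitem{Hou} F. Hou, \emph{The exponential sums related to cusp forms in the level aspect}, Funct. Approx. Comment. Math. 69 (2023), 193--218.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).

\bibitem{JL} Y. Jiang and G. L\"u, \emph{On automorphic analogues of the M\"obius randomness principle}, J. Number Theory 197 (2019).

\bibitem{KS} H. Kim and P. Sarnak, \emph{Refined estimates towards the Ramanujan and Selberg conjectures}, Appendix 2 to H. Kim, J. Amer. Math. Soc. 16 (2003).

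\bibitem{Lu} G. L\"u, \emph{Oscillations of Fourier coefficients of cusp forms over primes}, RIMS K\^oky\^uroku 2036.

\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, \emph{Fourier uniformity of bounded multiplicative functions in short intervals on average}, Invent. Math. 220 (2020).

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem{PP} S. Peluse and S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. 238 (2024).

\bibitem{Pe} A. Perelli, \emph{On some exponential sums connected with Ramanujan's $\tau$-function}, Mathematika 31 (1984).

\bibitem{Pi} N. J. E. Pitt, \emph{On cusp form coefficients in exponential sums}, Q. J. Math. 52 (2001).

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge Univ. Press, 2006.

\end{thebibliography}

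\end{document}
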